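# A short proof of the positive fragment theorem for coalgebraic logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balan, Kurz and Velebil proved that, for a set functor preserving weak pullbacks, the logic of its posetification is the maximal positive fragment of its Boolean logic. We give a short elementary proof. Two applications of the relation defining a Kan extension put every one-step formula over a finite poset into a normal form that depends only on its meaning. The same calculation covers the Boolean and the positive logic, and it gives an explicit translation between them.

## 1. The theorem

Let $\mathsf{BA}$ and $\mathsf{DL}$ be the categories of Boolean algebras and bounded distributive lattices. Let $P:\mathsf{Set}^{op}\to\mathsf{BA}$ and $P':\mathsf{Pos}^{op}\to\mathsf{DL}$ take subsets and upsets. Their adjoints $S$ and $S'$ take ultrafilters and prime filters. Let $D:\mathsf{Set}\to\mathsf{Pos}$ be the discrete functor and $W:\mathsf{BA}\to\mathsf{DL}$ the forgetful functor, so that $WP=P'D$. We omit "op" on functors.

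Hom-sets are ordered pointwise in $\mathsf{Pos}$ and $\mathsf{DL}$, and discretely in $\mathsf{Set}$ and $\mathsf{BA}$. As in [1], Kan extensions are $\mathsf{Pos}$-enriched. We need only their definition. Morphisms $(\mathrm{Lan}_JG)X\to Z$ correspond, by an order isomorphism natural in $Z$, to families $\varphi_h:GK\to Z$, indexed by the morphisms $h:JK\to X$, such that

$$
\varphi_{h\circ Jf}=\varphi_h\circ Gf,\qquad h\le k\ \Rightarrow\ \varphi_h\le\varphi_k. \tag{K}
$$

A morphism $m:X\to Y$ acts by the reindexing $h\mapsto mh$. The unit of the extension is the member of the universal family at $h=\mathrm{id}$.

Fix a functor $T:\mathsf{Set}\to\mathsf{Set}$. Its *posetification* is $T'=\mathrm{Lan}_D(DT)$, with unit $\alpha:DT\to T'D$. Let $J$ and $J'$ be the inclusions into $\mathsf{BA}$ and $\mathsf{DL}$ of the full subcategories of algebras free on finite sets. The *logics* of $T$ and $T'$ are

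$$
L=\mathrm{Lan}_J(PTSJ),\qquad L'=\mathrm{Lan}_{J'}(P'T'S'J').
$$

Their *semantics* $\delta:LP\to PT$ and $\delta':L'P'\to P'T'$ are the transposes of the canonical transformations $L\to PTS$ and $L'\to P'T'S'$.

**Theorem.** *Suppose that $T$ sends pullbacks of finite sets to weak pullbacks.*

**(a)** *$\delta_X$ is an isomorphism for every finite set $X$, and $\delta'_X$ is an isomorphism for every finite poset $X$.*

**(b)** *$(L',\delta')$ is the maximal positive fragment of $(L,\delta)$. That is, there is a natural isomorphism $\beta:L'W\to WL$ such that, for every set $X$,*

$$
W\delta_X\circ\beta_{PX}=P'\alpha_X\circ\delta'_{DX}. \tag{1}
$$

The functor $T$ need not be finitary, and it need not preserve finite sets.

### Previous work

For $T$ preserving all weak pullbacks, (b) is the main theorem of Balan, Kurz and Velebil [1, Theorem 6.20], and (a) is implicit in their argument. Their theorem generalises Dunn's work on positive modal logic [6].

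To my knowledge, theirs is the only earlier proof of the full statement. It has five main steps:

1. $T'$ preserves exact squares (Theorem 4.10).
2. From this, preservation of coreflexive inserters is deduced (Lemma 6.19).
3. $P'$ sends these inserters to coinserters, by a Beck–Chevalley and split coinserter argument (Proposition 6.15).
4. Reflexive coinserters give a density presentation of the finite distributive lattices from the free ones (Theorem 6.9).
5. Kelly's theorem on density presentations identifies $L'$ with an auxiliary finitary logic (Theorem 6.16), which is compared with $L$ (Proposition 6.5).

Steps 2 and 3 need a correction; see Section 5.

Dahlqvist and Kurz [5] later studied the functor $\mathrm{Ran}_W(WL)$, which extends $L$ by construction. Their comparison with [1] (Theorem 13 of the arXiv version) assumes that $T$ preserves finite sets and that $L'$ is given by $P'T'S'$ on *all* finite distributive lattices. It therefore does not address the passage from free lattices to finite ones, which is the difficulty here.

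Our tools are Barr's relation lifting [2] and Moss's cover modality $\nabla$ [10], viewed as a predicate lifting as in Kurz and Leal [9]. Normal forms using $\nabla$ are familiar from completeness proofs for Moss's logic [8], and $\nabla$ has been studied over posets in [3, 4]. Enqvist, Seifan and Venema [7, Proposition 3.18] show that Moss liftings define all monotone predicate liftings when $T$ preserves weak pullbacks and finite sets.

### What is new

The contribution is the proof. Rewriting a formula into $\nabla$-form takes just two instances of the equation in (K), so the rewriting holds *inside* $L$ and $L'$. This gives injectivity and surjectivity of the semantics at once, and it replaces all five steps above.

We use no result of [1]. The only background facts are the standard descriptions of finite Boolean algebras and of free algebras in $\mathsf{BA}$ and $\mathsf{DL}$. As by-products, only pullbacks of finite sets are needed, and we obtain formulas for the inverses in (a) and (b).

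## 2. Unwinding the definitions

### Relations

Write $R;R'$ for relational composition, with $R$ first. For a function $f:Y\to X$, put $f^\circ=\{(f(y),y):y\in Y\}$. For a relation $R\subseteq X\times Y$ with projections $\pi_1,\pi_2$, and for $U\subseteq TX$, put

$$
U\cdot R=T\pi_2\big[(T\pi_1)^{-1}U\big]\subseteq TY.
$$

The following lemma is the only place where the hypothesis on $T$ is used.

**Lemma 1** (Barr). *We have $U\cdot f^\circ=(Tf)^{-1}U$. For relations between finite sets, $(U\cdot R)\cdot R'=U\cdot(R;R')$.*

*Proof.* For the relation $f^\circ$, the projection $\pi_2$ is bijective and $\pi_1=f\pi_2$. This gives the first claim.

For the second, let $E=\{(x,y,z):xRy,\ yR'z\}$, with outer projections $q_1,q_3$. This is the pullback of $R$ and $R'$ over their common set. An element $t$ lies in $(U\cdot R)\cdot R'$ iff there are $r\in TR$ and $r'\in TR'$ with

$$
T\pi_1(r)\in U,\qquad T\pi_2(r)=T\pi_1(r'),\qquad T\pi_2(r')=t.
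$$

By the hypothesis on $T$, this holds iff some $w\in TE$ has $Tq_1(w)\in U$ and $Tq_3(w)=t$. The surjection $E\to R;R'$ splits, so $TE\to T(R;R')$ is surjective. Hence the last condition is equivalent to $t\in U\cdot(R;R')$. ∎

### Upsets of $T'X$

For a poset $X$, write $TX$ for the value of $T$ on its underlying set, and put

$$
HX=\{U\subseteq TX: U\cdot{\le_X}=U\},\qquad Hf=(Tf)^{-1}.
$$

If $X$ is discrete, then $HX=PTX$.

**Lemma 2** (cf. [1, Theorems 4.3 and 7.1]). *There is a natural isomorphism $P'T'\cong H$ whose component at a discrete poset $DX$ is $P'\alpha_X$.*

*Proof.* Apply (K) with $Z=\{0<1\}$. An upset of $T'X$ corresponds to a family of subsets $U_h\subseteq TK$, indexed by the functions $h:K\to X$, such that

$$
U_{hf}=(Tf)^{-1}U_h,\qquad h\le k\ \Rightarrow\ U_h\subseteq U_k.
$$

The first condition says that $U_h=(Th)^{-1}U$, where $U=U_{\mathrm{id}}$. Every pair $h\le k$ factors through the pair of projections $\pi_1\le\pi_2$ of the relation $\le_X$. So the second condition says that $(T\pi_1)^{-1}U\subseteq(T\pi_2)^{-1}U$, that is, $U\cdot{\le_X}\subseteq U$. The reverse inclusion always holds, because $\le_X$ is reflexive.

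Reindexing along a monotone map $m$ replaces $U$ by $U_m=(Tm)^{-1}U$, which gives naturality. On a discrete poset, evaluation at $\mathrm{id}$ is precomposition with the unit $\alpha$. ∎

From now on we identify $P'T'$ with $H$.

### The two logics

We treat the two logics together, using the following dictionary.

| | Boolean setting | Positive setting |
|---|---|---|
| spaces | sets, ordered by equality | posets |
| maps | functions | monotone functions |
| algebras | $\mathsf{BA}$ | $\mathsf{DL}$ |
| $O$ | $P$ | $P'$ |
| $(M,d)$ | $(L,\delta)$ | $(L',\delta')$ |
| *cube* $QN$, for $N$ finite | subsets of $N$, ordered by $=$ | subsets of $N$, ordered by $\subseteq$ |

In both settings, $O(QN)$ is the free algebra on the generators $p_i=\{u\subseteq N:i\in u\}$, for $i\in N$. A homomorphism $O(QN)\to OX$ is thus an $N$-tuple of upsets of $X$, so it equals $Oa$ for a unique map $a:X\to QN$. Taking $X$ to be a point identifies the dual space of $O(QN)$ with $QN$.

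So $M$ is the Kan extension of the functor $OC\mapsto HC$, $Of\mapsto Hf$, where $C$ ranges over cubes. By (K), the algebra $MA$ has the following presentation. There is a generator $\lambda[h]$ for each cube $C$, each $\lambda\in HC$ and each homomorphism $h:OC\to A$. The relations are:

- **(R1)** for fixed $h$, the assignment $\lambda\mapsto\lambda[h]$ is a homomorphism;
- **(R2)** $(Hf(\mu))[h]=\mu[h\circ Of]$, for each map of cubes $f:C\to C'$ and each $\mu\in HC'$;
- **(R3)** $\lambda[h]\le\lambda[k]$ whenever $h\le k$.

One can read $\lambda[h]$ as the modal operator $\lambda$ applied to the arguments $h(p_i)$. A homomorphism $m$ acts by $Mm(\lambda[h])=\lambda[mh]$. The presentation has two immediate consequences.

**(F1)** *Every element of $MA$ has the form $\lambda[h]$.* Any finitely many homomorphisms $h$ factor through a single one, defined on the free algebra on the disjoint union of their generators. By (R2), any finitely many generators of $MA$ can therefore be written with a common $h$. By (R1), the generators form a subalgebra.

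**(F2)** *If $A$ is a directed union of subalgebras $A_i$, then $MA=\operatorname{colim}_i MA_i$.* Each generator or relation involves only finitely many homomorphisms $h$, and each of these has finite image. So the presentation of $MA$ is the directed union of the presentations of the $MA_i$.

Finally, for a map $a:X\to C$ into a cube, write $\lambda\langle a\rangle$ for $\lambda[Oa]\in MOX$. Relation (R2) and the definition of the semantics become

$$
(Hf(\mu))\langle a\rangle=\mu\langle fa\rangle, \tag{2}
$$

$$
d_X(\lambda\langle a\rangle)=Ha(\lambda). \tag{3}
$$

## 3. The normal form: proof of (a)

Work in either setting. For a finite set $N$, let ${\in_N}\subseteq N\times QN$ be the membership relation. For $U\subseteq TN$, define

$$
\nabla U=U\cdot{\in_N}.
$$

Since ${\in_N};{\le_{QN}}={\in_N}$, Lemma 1 gives $\nabla U\in H(QN)$.

For a finite space $Y$, let $QY$ be the cube on its underlying set, and let $\eta_Y:Y\to QY$ be the map $y\mapsto{\downarrow}y$. Then ${\in_Y};\eta_Y^\circ={\le_Y}$, so Lemma 1 gives

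$$
H\eta_Y(\nabla U)=U\qquad\text{for all }U\in HY. \tag{4}
$$

**Proposition 3.** *For every finite space $X$, the homomorphism $d_X:MOX\to HX$ is bijective, with inverse*

$$
\sigma(U)=(\nabla U)\langle\eta_X\rangle.
$$

*Proof.* By (3) and (4), $d_X\sigma(U)=U$.

Conversely, by (F1), every element of $MOX$ is $\lambda\langle a\rangle$ for some cube $C$, some $\lambda\in HC$ and some map $a:X\to C$. Define a map of cubes

$$
g:QX\to QC,\qquad g(u)=\{c\in C: c\le a(x)\text{ for some }x\in u\}.
$$

Since $a$ is monotone, $\eta_C\,a=g\,\eta_X$. The definition of $g$ says that

$$
{\in_C};g^\circ={\le_C};a^\circ;{\in_X}.
$$

Apply both sides to $\lambda$, using Lemma 1 and $\lambda\cdot{\le_C}=\lambda$. This gives

$$
Hg(\nabla\lambda)=\nabla(Ha(\lambda)). \tag{5}
$$

Therefore

$$
\lambda\langle a\rangle
\overset{(4),(2)}{=}(\nabla\lambda)\langle\eta_C\,a\rangle
=(\nabla\lambda)\langle g\,\eta_X\rangle
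\overset{(2),(5)}{=}\big(\nabla(Ha(\lambda))\big)\langle\eta_X\rangle
\overset{(3)}{=}\sigma d_X(\lambda\langle a\rangle).
$$

So $\sigma d_X$ is also the identity. ∎

Read in the two settings, this proposition is statement (a). The argument includes the case $X=\varnothing$.

## 4. Proof of (b)

For a finite set $X$, define

$$
\beta_{PX}=(W\delta_X)^{-1}\circ P'\alpha_X\circ\delta'_{DX}.
$$

By (a) and Lemma 2, this is an isomorphism, natural in $X$, and it satisfies (1). Since $P$ is a dual equivalence between finite sets and finite Boolean algebras, we obtain a natural isomorphism $\beta:L'W\to WL$ on finite Boolean algebras.

Every Boolean algebra $B$ is the directed union of its finite subalgebras $B_i$. Directed colimits in $\mathsf{BA}$ and $\mathsf{DL}$ are computed on underlying sets, so (F2) gives an isomorphism

$$
\beta_B:\ L'WB=\operatorname{colim}_i L'WB_i\ \longrightarrow\ \operatorname{colim}_i WLB_i=WLB.
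$$

It is natural in $B$, because homomorphisms send finite subalgebras to finite subalgebras.

It remains to check (1) for an arbitrary set $X$. Every element $\lambda\langle a\rangle$ of $L'WPX$ lies in the image of $L'WPf$ for some function $f:X\to Y$ with $Y$ finite: take $f$ to be the function underlying $a$. Both sides of (1) are natural in $X$, and they agree at $Y$. Hence they agree on $\lambda\langle a\rangle$. This completes the proof of the theorem. ∎

## 5. Two remarks

Neither remark is needed for the proof.

### The translation explicitly

For a tuple $b\in B^N$, write $\lambda(b)$ for the generator $\lambda[h]$ with $h(p_i)=b_i$. Call $\mu\subseteq T(QN)$ *monotone* if it belongs to $H(QN)$ in the positive setting. For such $\mu$,

$$
\beta_B(\mu(b))=\mu(b).
$$

Indeed, by naturality we may assume that $B=PX$ with $X$ finite, and then the claim follows from (3) and the definition of $\beta$. So $\beta$ simply regards a monotone operator as a Boolean one.

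For the inverse, let $\lambda\subseteq T(QN)$ be arbitrary. For $u\subseteq N$, put

$$
b^u=\bigwedge_{i\in u}b_i\wedge\bigwedge_{i\notin u}\neg b_i.
$$

In the Boolean setting, $O\eta_{QN}$ sends the generator $p_u$ to the atom $\{u\}$. Hence (4) and (R2) give $\lambda(b)=(\nabla\lambda)\big((b^u)_{u\subseteq N}\big)$ in $LB$. The set $\nabla\lambda$ does not depend on the setting, so it is monotone. Therefore

$$
\beta_B^{-1}(\lambda(b))=(\nabla\lambda)\big((b^u)_{u\subseteq N}\big).
$$

All negations now occur in the arguments of a single monotone operator.

For the covariant powerset functor, $(\nabla U)\big((a_i)_{i\in N}\big)$ has the familiar meaning

$$
\bigvee_{s\in U}\Big(\Box\bigvee_{i\in s}a_i\ \wedge\ \bigwedge_{i\in s}\Diamond a_i\Big),
$$

which is a formula of Dunn's positive language.

### A step in the original argument

The proofs of Proposition 6.15 and Lemma 6.19 in [1] assert that every coreflexive inserter of posets gives an exact square. Explicitly, the assertion is this: if monotone maps $f,g:X\to Y$ have a common left inverse and $f(x)\le g(y)$, then there is $w$ with $x\le w\le y$ and $f(w)\le g(w)$.

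This can fail. Let $X$ be a chain with at least two elements. Order $Y=X\times\{0,1\}$ by declaring $(x,i)<(y,j)$ iff $x<y$, and put $f(x)=(x,0)$ and $g(x)=(x,1)$. The first projection is a common left inverse. We have $f(x)\le g(y)$ whenever $x<y$, but no $w$ satisfies $f(w)\le g(w)$.

Now take $X=\mathbb Z$, and let $T$ be the powerset functor. Then $f[\mathbb Z]$ lies below $g[\mathbb Z]$ in the Egli–Milner order. So the inserter of $T'f$ and $T'g$ contains both $\varnothing$ and $\mathbb Z$, whereas $T'$ sends the empty inserter of $f$ and $g$ to a singleton. Thus Lemma 6.19 of [1] is false as stated for infinite posets.

The main theorem of [1] needs the conclusions of those two results only for finite posets. The proof given here does not use them, and it confirms that theorem as stated.
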